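\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\textup{Z}}
\newcommand{\U}{\textup{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\vol}{\operatorname{vol}}
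\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}

\title[Central units of integral group rings]{Central units of integral group rings of arbitrary finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16U60, 20C05, 11R27}
\keywords{integral group ring, central units, inverse semi-rational, Bass units, class number formula}

\begin{abstract}
For every finite group $G$ we construct a basis of a subgroup of finite index in the group of central units of $\ZZ G$. The construction uses only class sums and power maps, and produces one unit for each failure of inverse semi-rationality in $G$. We compute the index by a class number formula. We also show that products of Bass units, or of generalized Bass units, do not in general yield such a subgroup.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a finite group of order $N$, and $\Z(\U(\ZZ G))$ is the group of central units of its integral group ring. This is a finitely generated abelian group. Its torsion subgroup is $\pm\Z(G)$ and its rank is known \cite{RS,Fer}. It is much harder to write down its elements. For $g\in G$ of order $n$ and positive integers $k,m$ with $k^m\equiv 1 \bmod n$, one has the \emph{Bass unit}
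\[ u_{k,m}(g)=(1+g+\dots+g^{k-1})^m+\frac{1-k^m}{n}\,(1+g+\dots+g^{n-1})\in \U(\ZZ\langle g\rangle). \]
By a theorem of H.~Bass and J.~Milnor \cite{Bass}, these generate a subgroup of finite index if $G$ is abelian. In a non-abelian group they are rarely central. It is a long-standing problem to find, for all finite groups, \emph{generic} generators of a subgroup of finite index in $\Z(\U(\ZZ G))$, that is, generators built from group elements without knowledge of the representations of $G$; see \cite[Chapter~11]{JdR} for background. If the primitive central idempotents of $\QQ G$ are given, one can instead use large powers of cyclotomic units in each component, cf.\ \cite{RS93}.

The problem has been treated for successively larger classes of groups. E.~Jespers, M.M.~Parmenter and S.K.~Sehgal solved it for nilpotent groups, using products of Bass units \cite{JPS}. Further classes were handled in \cite{FS,JP}. Jespers, G.~Olteanu, \'A.~del R\'io and I.~Van Gelder \cite{JORV} obtained a basis, again of products of Bass units, for abelian-by-supersolvable groups in which every cyclic subgroup of order not dividing $4$ or $6$ is subnormal. They also introduced \emph{generalized Bass units} and showed that their products suffice for strongly monomial groups. G.K.~Bakshi and G.~Kaur \cite{BK} extended both generation results to wider classes of monomial groups. To our knowledge no generic construction was available even for all solvable groups, and it was not known whether (generalized) Bass units always suffice. We settle both points.

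We index our units in the language of A.~B\"achle's work on groups with only trivial central units \cite{Bac}. Building on \cite{RS,CD}, he studies central units through the automorphisms of a cyclic subgroup $\langle g\rangle$ that are induced by conjugation and inversion. All central units are trivial exactly when these are always all the automorphisms, that is, when $G$ is inverse semi-rational. We turn each missing automorphism into a unit.

\begin{definition}
For $g\in G$ let $B_G(g)$ be the group of those $j\in(\ZZ/o(g)\ZZ)^\times$ for which $g^j$ is conjugate to $g$, and put
\[ A(g)=(\ZZ/o(g)\ZZ)^\times/\pm B_G(g),\qquad a(g)=|A(g)|. \]
Let $R(g)$ be the set of conjugates of $g$ and $g^{-1}$, and let $[g]\in\ZZ G$ be the sum of its elements. We fix a set $\cR$ containing one generator of one group from each conjugacy class of cyclic subgroups of $G$. Finally, $r$ is the product of the primes dividing $N$, and
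\[ w(g)=r\,\phi(o(g))\,N/|R(g)|. \]
\end{definition}

\begin{theorem}\label{basis}
For $g\in G$ and a positive integer $k$ coprime to $o(g)$, define in $\RR G$
\[ c_k(g)=\exp\Bigg(w(g)\sum_{j\geq1,\ (j,N)=1}\frac{[g^j]-[g^{jk}]}{j}\Bigg). \]
\begin{enumerate}
\item The element $c_k(g)$ is a central unit of $\ZZ G$. It equals $1$ if and only if $g^k$ is conjugate to $g$ or to $g^{-1}$.
\item Let $g$ run through $\cR$, and $k$ through representatives of the non-identity elements of $A(g)$. Then the $c_k(g)$ form a basis of a free abelian subgroup $C$ of finite index in $\Z(\U(\ZZ G))$.
\end{enumerate}
\end{theorem}

The unit $c_k(g)$ is also obtained from a Bass unit by finitely many rational operations, see Proposition~\ref{units}.

Secondly, we determine the index. Let $\OO$ be the ring spanned over $\ZZ$ by the elements $[g]$. Its unit group has index dividing $|\Z(G)|$ in $\Z(\U(\ZZ G))$, see Lemma~\ref{symmetric}. Let $\cX$ be a set of representatives of the Galois orbits on $\Irr(G)$, and put
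\[ K_\chi=\QQ(\chi)\cap\RR,\qquad n_\chi=[K_\chi:\QQ],\qquad b_\chi=[\QQ(\chi):K_\chi]\,\chi(1)^2. \]

\begin{theorem}\label{index}
Let $s=|\cR|$ and $t=\sum_{g\in\cR}a(g)$. Then $C\leq\OO^\times$ and
\[ [\OO^\times:C]=|\Pic\OO|\cdot 2^t\Big(\frac{N}{\phi(N)}\Big)^{s}\,\Delta\,\prod_{\mathfrak m}\Big(1-\frac1{|\OO/\mathfrak m|}\Big)\prod_{g\in\cR}w(g)^{a(g)-1}, \]
where $\mathfrak m$ runs through the maximal ideals of $\OO$ containing $N$, and
\[ \Delta=\Bigg(\prod_{g\in\cR}\frac{a(g)}{N\,|R(g)|}\ \prod_{\chi\in\cX}\frac{b_\chi}{n_\chi}\Bigg)^{1/2}. \]
\end{theorem}

Thirdly, the earlier results cannot be extended to all groups in their original form.

\begin{theorem}\label{bass}
\leavevmode
\begin{enumerate}
\item For the metacyclic group $G=C_3\rtimes C_8$, the group $\Z(\U(\ZZ G))$ is infinite, but only finitely many of its elements lie in the group generated by the Bass units.
\item For $G=\SL(2,5)$, the group generated by all generalized Bass units meets $\Z(\U(\ZZ G))$ in a subgroup of infinite index.
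\end{enumerate}
\end{theorem}

The three theorems are proved in Sections \ref{sect:norms}, \ref{sect:index} and \ref{sect:bass}, respectively. Corollary~\ref{infinite} extends Theorem~\ref{basis} to a class of infinite groups that includes the polycyclic-by-finite ones.

We write $\phi$ and $\mu$ for the functions of Euler and M\"obius. For $\chi\in\Irr(G)$, the symbols $\rho_\chi$, $\omega_\chi$ and $e_\chi$ denote a representation affording $\chi$, its central character and its primitive central idempotent. General references are \cite{JdR} for group rings and \cite{Neu} for number theory.

\section{Preliminaries}

Let $*$ be the linear anti-automorphism of $\CC G$ that inverts the elements of $G$. Then $\OO$ is the ring of $*$-invariant elements of $\Z(\ZZ G)$. The elements $[g^a]$ with $g\in\cR$ and $a\in A(g)$ form a $\ZZ$-basis of $\OO$. Under the isomorphism $\Z(\QQ G)\simeq\prod_{\chi\in\cX}\QQ(\chi)$, the map $*$ becomes complex conjugation. Hence
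\[ E:=\QQ\OO\simeq\prod_{\chi\in\cX}K_\chi,\qquad E_\RR:=\RR\OO\simeq\prod_{\chi\in\cX}\RR^{n_\chi}. \]
Let $\MM$ be the maximal order of $E$. The coefficients of $Ne_\chi$ are algebraic integers, so
\begin{equation}\label{denominator}
x\in\Z(\QQ G)\text{ and all }\omega_\chi(x)\text{ integral}\quad\Longrightarrow\quad Nx\in\ZZ G.
\end{equation}
In particular $N\MM\subseteq\OO$.

For $j\in\cG:=(\ZZ/N\ZZ)^\times$ let $\sigma_j$ be the linear map of $\Z(\CC G)$ induced by $g\mapsto g^j$. Both $A(g)$ and $\Gal(K_\chi/\QQ)$ are quotients of $\cG$, so their characters are Dirichlet characters modulo $N$. Let $W_g$ be the real span of the elements $[g]-[g^a]$ with $a\in A(g)$, and put $W=\bigoplus_{g\in\cR}W_g$. The next lemma is a form of Brauer's permutation lemma.

\begin{lemma}\label{brauer}
\leavevmode
\begin{enumerate}
\item The characters of the groups $A(g)$, $g\in\cR$, and those of the groups $\Gal(K_\chi/\QQ)$, $\chi\in\cX$, form the same multiset. In particular $|\cX|=s$ and $\sum_{\chi\in\cX}n_\chi=t$.
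\item The space $W$ consists of the elements of $E_\RR$ whose coordinates sum to zero in each factor $\RR^{n_\chi}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maps $\sigma_j$ permute the basis $[g^a]$ of $E_\RR$, with orbits isomorphic to the $A(g)$. They send each $e_\chi$ to a Galois conjugate. So they also permute the primitive idempotents of $E_\RR$, with orbits isomorphic to the $\Gal(K_\chi/\QQ)$. Decomposing the permutation character gives (1). Both spaces in (2) are the kernel of $\sum_{j\in\cG}\sigma_j$ on $E_\RR$.
\end{proof}

For $x\in E^\times$ define $\Log x\in E_\RR$ by $\omega_\chi(\Log x)=\log|\omega_\chi(x)|$ for all $\chi$. By Dirichlet's unit theorem and Lemma~\ref{brauer}, $\Log\MM^\times$ is a full lattice in $W$. The kernel of $\Log$ on $\MM^\times$ has order $2^s$. As $\OO^\times$ has finite index in $\MM^\times$, also $\Log\OO^\times$ is a full lattice in $W$.

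The following observation is well known.

\begin{lemma}\label{symmetric}
The map $z\mapsto z^*z^{-1}$ is a homomorphism $\Z(\U(\ZZ G))\to\Z(G)$ with kernel $\OO^\times$.
\end{lemma}

\begin{proof}
The central element $x=z^*z^{-1}$ has augmentation $1$ and satisfies $xx^*=1$. The coefficient of $1$ in $xx^*$ is the sum of the squares of the coefficients of $x$. Hence $x\in\Z(G)$.
\end{proof}

\section{Central Norms}\label{sect:norms}

In \cite{JPS,JORV} a Bass unit is made central by multiplying its conjugates along a subnormal series. The series ensures that the factors commute. We replace this product by a determinant, which can be computed from the additive trace
\[ T(x)=\sum_{h\in G}h^{-1}xh \qquad (x\in\CC G). \]

\begin{definition}
For $x\in\QQ G$ define central elements $s_j(x)$ of $\QQ G$ by
\[ s_0(x)=1,\qquad j\,s_j(x)=\sum_{i=1}^j(-1)^{i-1}s_{j-i}(x)\,T(x^i). \]
The \emph{central norm} of $x$ is $\nu(x)=s_N(x)$.
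\end{definition}

\begin{proposition}\label{norm}
Let $x\in\QQ G$.
\begin{enumerate}
\item For all $\chi\in\Irr(G)$ we have $\omega_\chi(\nu(x))=(\det\rho_\chi(x))^{N/\chi(1)}$. In particular $\nu$ is multiplicative and $\nu(1)=1$.
\item If $x\in1+r\ZZ G$, then $\nu(x)\in\Z(\ZZ G)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Taking traces gives
\begin{equation}\label{trace}
\omega_\chi(T(y))=\frac N{\chi(1)}\,\chi(y)\qquad(y\in\CC G).
\end{equation}
Recall that $\chi(1)$ divides $N$. List the eigenvalues of $\rho_\chi(x)$ with multiplicities, and repeat this list $N/\chi(1)$ times. We get $N$ numbers whose $i$th power sum is $\omega_\chi(T(x^i))$. By Newton's identities, their $j$th elementary symmetric function is $\omega_\chi(s_j(x))$. The case $j=N$ is (1).

Now let $x=1+ry$ with $y\in\ZZ G$. The same description shows that
\[ \nu(x)=\sum_{j=0}^N r^js_j(y). \]
By the recursion, $j!\,s_j(y)\in\ZZ G$. If the prime $p$ divides $N$, then $r^j/j!$ is $p$-integral, and therefore so are the coefficients of $\nu(x)$. If $p$ does not divide $N$, they are $p$-integral by (1) and \eqref{denominator}.
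\end{proof}

We thus need units that are congruent to $1$ modulo $r$. We get them from the congruence $y^p\equiv\psi_p(y)$ that underlies the integral logarithm of R.~Oliver and M.~Taylor, cf.\ \cite{Oli}.

Let $g$ have order $n\geq3$ and let $m$ be even with $k^m\equiv1\bmod n$. Put $v_{k,m}(g)=g^{-(k-1)m/2}u_{k,m}(g)$. If $\zeta^n=1$, the homomorphism $g\mapsto\zeta$ sends this unit to
\begin{equation}\label{values}
1\quad\text{if }\zeta=1,\qquad\qquad\Big|\frac{1-\zeta^k}{1-\zeta}\Big|^m\quad\text{if }\zeta\neq1.
\end{equation}
Let $\psi_d$ be the ring endomorphism of $\ZZ\langle g\rangle$ with $g\mapsto g^d$, and set
\[ \beta_k(g)=\prod_{d\mid r}\psi_d\big(v_{k,\phi(n)}(g)\big)^{\mu(d)r/d}. \]

\begin{proposition}\label{units}
If $o(g)\geq3$, then $\nu(\beta_k(g))$ is a unit of $\OO$, all its values under the $\omega_\chi$ are positive, and $\nu(\beta_k(g))=c_k(g)$.
\end{proposition}

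\begin{proof}
Write $m=\phi(n)$, $v=v_{k,m}(g)$ and $\beta=\beta_k(g)$. For a prime $p\mid r$ we have
\[ \beta=y^p\,\psi_p(y)^{-1},\qquad\text{where}\quad y=\prod_{d\mid r/p}\psi_d(v)^{\mu(d)r/(pd)}. \]
Since $y^p\equiv\psi_p(y)$ modulo $p\ZZ\langle g\rangle$, both $\beta$ and $\beta^{-1}$ lie in $1+r\ZZ G$. By Proposition~\ref{norm}, $\nu(\beta)$ is a central unit of $\ZZ G$. By \eqref{values}, every character of $\langle g\rangle$ takes a positive value on $\beta$. Hence all $\omega_\chi(\nu(\beta))$ are positive, and so $\nu(\beta)\in\OO^\times$.

Let $\log\beta\in\RR\langle g\rangle$ be the element on which each character of $\langle g\rangle$ takes the logarithm of its value on $\beta$. Proposition~\ref{norm}(1) and \eqref{trace} give
\[ \Log\nu(\beta)=T(\log\beta). \]
Put $f(j)=\frac12(g^j+g^{-j}-g^{jk}-g^{-jk})$. For a root of unity $\zeta\neq1$ we have $-\log|1-\zeta|=\sum_{j\geq1}\operatorname{Re}(\zeta^j)/j$. Together with \eqref{values} this gives $\log\psi_d(v)=m\sum_{j\geq1}f(dj)/j$. (At a character that is trivial on $g^d$, both sides vanish.) Therefore
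\[ \log\beta=rm\sum_{d\mid r}\mu(d)\sum_{j\geq1}\frac{f(dj)}{dj}=rm\sum_{(j,N)=1}\frac{f(j)}j. \]
For the last step, truncate all the convergent series at $dj\leq X$ and let $X\to\infty$. Finally,
\[ \tfrac12T(h+h^{-1})=\frac N{|R(h)|}\,[h]\qquad(h\in G), \]
and $|R(h)|=|R(g)|$ for every generator $h$ of $\langle g\rangle$. So $\Log\nu(\beta)$ is the exponent in the definition of $c_k(g)$. By positivity, $\nu(\beta)=\exp\Log\nu(\beta)=c_k(g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{basis}]
If $o(g)\leq2$, then $c_k(g)=1$ and $A(g)=1$. Otherwise $c_k(g)\in\OO^\times$ by Proposition~\ref{units}.

The $\cG$-module $\CC W_g$ contains each non-trivial character $\psi$ of $A(g)$ exactly once, and no other character. So
\[ \Lambda_g=\sum_{(j,N)=1}\frac{\sigma_j}j \]
converges to an endomorphism of $W_g$. Its eigenvalues are the numbers
\[ L_N(1,\psi)=\sum_{(j,N)=1}\frac{\psi(j)}j. \]
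By Dirichlet's theorem none of them is zero, so $\Lambda_g$ is invertible. Moreover
\begin{equation}\label{logc}
\Log c_k(g)=w(g)\,\Lambda_g\big([g]-[g^k]\big).
\end{equation}
Thus $c_k(g)=1$ if and only if $[g^k]=[g]$, which proves (1).

As $k$ runs through $A(g)\setminus\{1\}$, the elements $[g]-[g^k]$ form a basis of $W_g$. By \eqref{logc}, the logarithms of the units in (2) form a basis of $W$. Hence these units are independent, and $\Log C$ has finite index in the lattice $\Log\OO^\times$. Since $\Log$ has finite kernel on $\OO^\times$, Lemma~\ref{symmetric} completes the proof.
\end{proof}

\begin{remark}
Theorem~\ref{basis} makes the criterion of \cite{RS}, in the form \cite[Proposition~2.2]{Bac}, constructive. The use of $L(1,\psi)\neq0$ to prove independence of cyclotomic units is classical, and it also underlies \cite{Bass}. Here the Euler factors at the primes dividing $N$ have been removed. As a result $\Log c_k(g)$ involves only conjugates of generators of $\langle g\rangle$, and different members of $\cR$ do not interact.
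\end{remark}

Finitely generated nilpotent groups were also covered in \cite{JPS}. To extend this we use a theorem of C.~Polcino Milies and Sehgal \cite{PMS}: for any group $H$, each central unit of $\ZZ H$ has the form $yh$, where $h\in H$ and $y$ is supported on the torsion subgroup of the FC-center of $H$.

\begin{corollary}\label{infinite}
Let $H$ be a group whose FC-center has a finite torsion subgroup $F$. Let $G=F\rtimes(H/\textup{C}_H(F))$. Then the units $c_k(g)$ of $\ZZ G$ with $g\in F$ lie in $\ZZ F$. Together with $\Z(H)$ they generate a subgroup of finite index in $\Z(\U(\ZZ H))$.
\end{corollary}

\begin{proof}
The groups $G$ and $H$ have the same orbits on $F$. So an element of $\ZZ F$ is central in $\ZZ G$ if and only if it is central in $\ZZ H$. Let $Y=\OO^\times\cap\ZZ F$. The formula in Theorem~\ref{basis} shows that $c_k(g)^{\pm1}\in Y$ for $g\in F$.

For $y\in Y$, the element $\Log y$ is a real polynomial in $y$. Hence it lies in $W\cap\RR F=\bigoplus_{g\in\cR\cap F}W_g$. By \eqref{logc}, the $c_k(g)$ with $g\in F$ generate a subgroup of finite index in $Y$.

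By the theorem just quoted, $z\mapsto zz^*$ maps $\Z(\U(\ZZ H))$ homomorphically into $Y$. The kernel is $\pm\Z(H)$, as in Lemma~\ref{symmetric}, and $c_k(g)$ is mapped to its square. The claim follows.
\end{proof}

\section{The Index}\label{sect:index}

Kummer's formula expresses the index of the cyclotomic units of $\QQ(\zeta_p)$ as the class number of the maximal real subfield. For units of abelian group rings, indices have been studied in \cite{Hoe,Ale}, among others. For arbitrary $G$, the $L$-values in \eqref{logc} are indexed by conjugacy classes, whereas the regulator of $\MM$ is indexed by characters. Lemma~\ref{brauer} matches the two.

We use the following standard facts \cite[Chapters I and VII]{Neu}. Let $K$ be a totally real number field of degree $n$, with discriminant $D$, regulator $\Reg$ and class number $h$. In $\RR^n$, its ring of integers has covolume $\sqrt D$, and its logarithmic unit lattice has covolume $\sqrt n\,\Reg$ in the hyperplane of coordinate sum zero. The residue of $\zeta_K$ at $1$ is $2^{n-1}h\Reg/\sqrt D$.

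For $S\in\{\OO,\MM\}$ put $P(S)=\prod(1-|S/\mathfrak m|^{-1})$, where $\mathfrak m$ runs through the maximal ideals of $S$ containing $N$.

\begin{lemma}\label{pic}
We have $|\Pic\OO|\cdot[\MM^\times:\OO^\times]\cdot P(\OO)=|\Pic\MM|\cdot[\MM:\OO]\cdot P(\MM)$.
\end{lemma}

\begin{proof}
The set $I=N\MM$ is an ideal of both rings, and finite rings have trivial Picard group. The units--Pic sequence \cite[Theorem~I.3.10]{Wei} therefore gives an exact sequence
\[ 1\to\MM^\times/\OO^\times\to(\MM/I)^\times/(\OO/I)^\times\to\Pic\OO\to\Pic\MM\to1. \]
As $I^2\subseteq N\OO\subseteq I$, a maximal ideal of $\OO$ contains $I$ if and only if it contains $N$. So $|(S/I)^\times|=|S/I|\,P(S)$ for both rings $S$. Now compare orders.
\end{proof}

\begin{proof}[Proof of Theorem \ref{index}]
Give $E_\RR$ the inner product
\[ \langle x,y\rangle=\sum_{\chi\in\Irr(G)}\chi(1)^2\omega_\chi(x)\omega_\chi(y). \]
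This is $N$ times the coefficient of $1$ in $xy$. So the elements $[g^a]$ are orthogonal, of squared length $\ell_g:=N|R(g)|$. On the factor $\RR^{n_\chi}$ the inner product is $b_\chi$ times the standard one.

Let $D_\chi$ and $\Reg_\chi$ be the discriminant and the regulator of $K_\chi$. In the products below, $g$ runs through $\cR$ and $\chi$ through $\cX$. Taking covolumes in $E_\RR$ and in $W$, respectively, we find
\begin{align}
[\MM:\OO]&=\prod_g\ell_g^{a(g)/2}\Big/\prod_\chi b_\chi^{n_\chi/2}\sqrt{D_\chi},\label{v1}\\
\vol(\Log\MM^\times)&=\prod_\chi b_\chi^{(n_\chi-1)/2}\sqrt{n_\chi}\,\Reg_\chi.\label{v2}
\end{align}
The Gram determinant of the elements $[g]-[g^k]$, $k\in A(g)\setminus\{1\}$, is $a(g)\ell_g^{a(g)-1}$. Hence \eqref{logc} gives
\begin{equation}\label{v3}
\vol(\Log C)=\mathcal L\,\prod_g w(g)^{a(g)-1}\sqrt{a(g)}\;\ell_g^{(a(g)-1)/2},
\end{equation}
where $\mathcal L=\prod_g|\det\Lambda_g|$.

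By Lemma~\ref{brauer}(1), $\mathcal L$ is the absolute value of the product of the $L_N(1,\psi)$ over the non-trivial characters $\psi$ of all the groups $\Gal(K_\chi/\QQ)$. For a fixed $\chi$, the product of the functions $L_N(\,\cdot\,,\psi)$ over all characters $\psi$ of $\Gal(K_\chi/\QQ)$ is $\zeta_{K_\chi}$ with the Euler factors above $N$ removed. The function belonging to the trivial character has residue $\phi(N)/N$ at $1$. Thus
\begin{equation}\label{v4}
\mathcal L=\Big(\frac N{\phi(N)}\Big)^sP(\MM)\,2^{t-s}\,|\Pic\MM|\prod_\chi\frac{\Reg_\chi}{\sqrt{D_\chi}}.
\end{equation}

The map $\Log$ is injective on $C$ and has a kernel of order $2^s$ on $\MM^\times$. So $[\MM^\times:C]=2^s\vol(\Log C)/\vol(\Log\MM^\times)$. Inserting \eqref{v1}--\eqref{v4} gives
\[ [\MM^\times:C]=2^t\Big(\frac N{\phi(N)}\Big)^s\Delta\cdot|\Pic\MM|\,[\MM:\OO]\,P(\MM)\prod_g w(g)^{a(g)-1}. \]
Apply Lemma~\ref{pic} and divide by $[\MM^\times:\OO^\times]$.
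\end{proof}

\begin{remark}
Put $\varepsilon=(1+\sqrt5)/2$. For $G=C_5$, the group $C$ is generated by a unit with value $\varepsilon^{100}$ at a faithful character. Modulo $\pm1$, the group $\OO^\times$ is generated by a unit with value $\varepsilon^2$. So the index is $100$, in agreement with the formula and with $\Pic\OO=1$.

For $G=A_5$ and $g$ of order $5$, one has $w(g)=600$, and $\Lambda_g$ is multiplication by $4\log\varepsilon/\sqrt5$. So $c_2(g)$ takes the values $\varepsilon^{\pm9600}$ at the characters of degree $3$. The generator of the central units modulo $\pm1$ found in \cite{Ale,LP} takes the values $\varepsilon^{\pm12}$. Thus $[\OO^\times:C]=1600$. The formula gives $100\,|\Pic\OO|$, and Lemma~\ref{pic} independently gives $|\Pic\OO|=16$. As these examples show, $C$ is usually far from being the whole group of central units.
\end{remark}

\section{Bass Units}\label{sect:bass}

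Let $M$ be a subgroup of $G$ normalized by $g$, and let $\widehat M=|M|^{-1}\sum_{x\in M}x$. By a \emph{generalized Bass unit} we mean any power of
\[ 1-\widehat M+u_{k,m}(g)\widehat M \]
that lies in $\ZZ G$. This includes the units of \cite{JORV}, and for $M=1$ it includes the Bass units.

Ping-pong arguments have been used before to show that large powers of Bass units generate free groups, see \cite{GP}. We need a version with explicit constants, since we have to control all Bass units at the same time.

\begin{lemma}\label{pingpong}
Let $J_1,\dots,J_n$, with $n\geq2$, be self-adjoint involutions of a finite-dimensional complex Hilbert space. Assume that $\|J_i\pm J_j\|\leq\sqrt3$ for $i\neq j$. Let $\lambda_i\geq4$, and let $U_i$ act as $\lambda_i^{\pm1}$ on the $(\pm1)$-eigenspace of $J_i$. Then $U_1,\dots,U_n$ freely generate a free group.
\end{lemma}

\begin{proof}
Let $X_i$ be the set of vectors $x$ with $|\langle J_ix,x\rangle|>\frac{\sqrt3}2\|x\|^2$. These sets are non-empty, and the norm condition makes them pairwise disjoint.

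Write $x=x_++x_-$ according to the eigenspaces of $J_i$. A non-zero $x$ lies outside $X_i$ exactly when $\|x_+\|^2/\|x_-\|^2$ lies in $[\kappa^{-1},\kappa]$, where $\kappa=7+4\sqrt3<14$. The operator $U_i^e$ multiplies this ratio by $\lambda_i^{4e}$, and $\lambda_i^4\geq256>\kappa^2$. Hence $U_i^eX_j\subseteq X_i$ for $e\neq0$ and $j\neq i$. The ping-pong lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bass}]
If $k\equiv\pm1\bmod o(g)$, then $u_{k,m}(g)$ is a power of $g$. This covers all $g$ whose order divides $4$ or $6$. In the two groups, the remaining element orders are $5$, $8$, $10$ and $12$. For these orders and $k\not\equiv\pm1$, the exponent $m$ is even, and it is divisible by $4$ for the orders $5$ and $10$. Then $u_{k,m}(g)$ is a group element times $v_{k,m}(g)$, whose values are given by \eqref{values}.

(1) Let $G=\langle a,b\mid a^3=b^8=1,\ a^b=a^{-1}\rangle$, and put $\zeta=e^{2\pi i/8}$ and $\omega=e^{2\pi i/3}$. Define irreducible unitary representations $\theta$ and $\rho$ by
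\[ \theta(a)=1,\quad\theta(b)=\zeta,\qquad\rho(a)=\begin{pmatrix}\omega&0\\0&\omega^{-1}\end{pmatrix},\quad\rho(b)=\zeta\begin{pmatrix}0&1\\1&0\end{pmatrix}. \]
The character field of $\rho$ is $\QQ(i)$. The cyclic subgroups of order not dividing $4$ or $6$ are the three conjugate groups $\langle a^jb\rangle$ of order $8$ and the group $\langle ab^2\rangle$ of order $12$. We have $|A(b)|=2$ and $|A(ab^2)|=1$, so the central units have rank $1$. As $K_\theta=\QQ(\sqrt2)$, the map $\log|\theta|$ is non-zero on them, and hence has finite kernel.

Put
\[ J_j=\zeta^{-1}\rho(a^jb)=\begin{pmatrix}0&\omega^j\\\omega^{-j}&0\end{pmatrix}\quad(j=0,1,2),\qquad J_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}. \]
For $i\neq j$ the norm $\|J_i\pm J_j\|$ is $1$, $\sqrt2$ or $\sqrt3$. Define $U_0,\dots,U_3$ as in Lemma~\ref{pingpong}, with $\lambda_0=\lambda_1=\lambda_2=\lambda:=(1+\sqrt2)^2$ and $\lambda_3=(2+\sqrt3)^2$. Let $D$ be the group generated by
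\[ (\lambda,U_0),\quad(\lambda,U_1),\quad(\lambda,U_2),\quad(1,U_3). \]
By the lemma, $D$ is free and its second projection is injective.

Let $\pi=(\theta,\rho)$. Conjugation by $\rho(G)$ permutes $J_0,J_1,J_2$ and sends $J_3$ to $\pm J_3$. So the finite group $\pi(G)$ normalizes $D$.

Let $k\not\equiv\pm1\bmod o(g)$. For $g$ of order $8$, the absolute value in \eqref{values} is $1+\sqrt2$ at $\zeta^{\pm1}$ and $(1+\sqrt2)^{-1}$ at $\zeta^{\pm3}$. Since $\theta(a^jb)=\zeta$ and $\rho(a^jb)$ has eigenvalues $\pm\zeta$, we obtain
\[ \pi(v_{k,m}(g))=(\lambda,U_j)^{\pm m/2}\qquad\text{if }\langle g\rangle=\langle a^jb\rangle. \]
For $g$ of order $12$, the absolute value is $2+\sqrt3$ at one of the eigenvalues $i\omega^{\pm1}$ of $\rho(ab^2)$, its inverse at the other, and $1$ at $\pm i$. So $\pi(v_{k,m}(g))=(1,U_3)^{\pm m/2}$. Thus $\pi$ maps the group generated by the Bass units into $D\pi(G)$.

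Let $z$ be a central unit in that group. Then $\pi(z^e)\in D$ for some $e\geq1$. The scalar $\rho(z^e)$ is a unit of $\ZZ[i]$ and so has finite order. Therefore $\pi(z^e)=1$. In particular $|\theta(z)|=1$, which leaves only finitely many possibilities for $z$.

(2) Let $G=\SL(2,5)$. Let $\rho_2$ be a faithful unitary representation of degree $2$, and let $\rho_4$ be its third symmetric power. The character field of $\rho_2$ is $\QQ(\sqrt5)$. The representation $\rho_4$ is irreducible, has a rational character, and is of quaternionic type. That is, it commutes with an antiunitary map of square $-1$.

Put $\xi=e^{2\pi i/5}$. In each of the six Sylow $5$-subgroups choose $g_i$ such that $\rho_2(g_i)$ has eigenvalues $\xi^{\pm1}$. This determines $g_i$ up to inversion, and $\rho_4(g_i)$ has eigenvalues $\xi^{\pm1},\xi^{\pm2}$. The operator
\[ J_i=\tfrac1{\sqrt5}\,\rho_4(g_i+g_i^{-1}-g_i^2-g_i^{-2}) \]
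acts as $1$ on the eigenspaces for $\xi^{\pm1}$ and as $-1$ on the other two.

The group $G$ permutes the $J_i$ doubly transitively. Their sum is a scalar of trace zero and so vanishes. Hence $\tr(J_iJ_j)=-4/5$ for $i\neq j$. The operator $J_i\pm J_j$ is self-adjoint, has trace zero and commutes with the quaternionic structure. So its eigenvalues have the form $x,x,-x,-x$, with $4x^2=8\mp8/5$. Thus $x^2<3$.

Define $U_i$ as in Lemma~\ref{pingpong} with $\lambda_i=\varepsilon^4$, where $\varepsilon=(1+\sqrt5)/2$. Let $D$ be generated by the six pairs $(\varepsilon^4I_2,U_i)$, and let $\pi=(\rho_2,\rho_4)$. Again $D$ is free, its second projection is injective, and $\pi(G)$ normalizes it.

Let $k\not\equiv\pm1\bmod o(g)$. For $g$ of order $5$, the absolute value in \eqref{values} is $\varepsilon$ on one conjugate pair of primitive fifth roots of unity and $\varepsilon^{-1}$ on the other. For order $10$ the corresponding values at the primitive tenth roots are $\varepsilon^{\pm2}$. In both cases $g$ is a power of some $g_i$ times a central element. As $4\mid m$, it follows that $\pi(v_{k,m}(g))$ is a power of $(\varepsilon^4I_2,U_i)$. So all Bass units are mapped into $D\pi(G)$.

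Now consider a generalized Bass unit with $M\neq1$. If $u_{k,m}(g)$ is a power of $g$, the unit has the form $1+(g^j-1)\widehat M$. This lies in $\ZZ G$ only if it equals $1$. Otherwise $5$ divides $o(g)$. The normalizer of a subgroup of order $3$ has order $12$, so $M$ contains the central involution or an element of order $5$. Neither has a non-zero fixed vector in $\rho_2$ or $\rho_4$. Hence $\pi(\widehat M)=0$, and the unit is mapped to $1$.

Let $z$ be a central unit in the group generated by the generalized Bass units. Then $\rho_4(z)=\pm1$, and as in (1) it follows that $\rho_2(z)$ has finite order. On the other hand $\Log\OO^\times$ spans $W$, so some central unit has infinite order under $\rho_2$. The index is therefore infinite.
\end{proof}

\begin{remark}
Both examples rely on an exceptional simple component of $\QQ G$, namely a $2\times2$ matrix ring over $\QQ(i)$ or over a definite rational quaternion algebra. We do not know whether products of Bass units can fail to give a subgroup of finite index in the central units when $\QQ G$ has no exceptional component. Theorems \ref{basis} and \ref{index} do not depend on this.
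\end{remark}

\end{document}
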